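\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\KL}{KL}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy
\title{A Greedy Proof of the Output Constrained Lossy Source Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Saldi, Linder, and Y\"uksel
on the coding and common randomness rates needed to compress a memoryless
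source when the reproduction must be exactly i.i.d.\ with a prescribed
distribution. Earlier proofs draw a random codebook, use the soft covering
lemma to show that it nearly has the required distributions, and then repair
it. Here the source and output distributions are instead split greedily into
pairs of pieces, so that both are exact by construction. The splitting can
continue at low distortion until almost nothing is left. This follows from the
law of large numbers and a correlation inequality, which we derive in a few
lines from Bernoulli's inequality. One argument covers finite alphabets and the
real line, with no soft covering, total variation estimates, output correction,
or quantization. We also include the converse, with a proof that the
single-letter region is closed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to simplify the proof of the coding theorem for
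the system in Fig.~\ref{fig:system}. An encoder describes a block $X^n$ of
i.i.d.\ symbols with distribution $\mu$ using $R$ bits per symbol. It shares
$R_c$ random bits per symbol with a decoder, and each may also randomize
privately. The reproduction $Y^n$ must be within average distortion $D$ of the
source, and its symbols must be exactly i.i.d.\ with a given distribution
$\psi$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,box/.style={draw,minimum height=8mm}]
\node (x) at (0,0) {$X^n\sim\mu^n$};
\node[box] (e) at (2.1,0) {Encoder};
\node[box] (d) at (4.7,0) {Decoder};
\node (y) at (6.8,0) {$Y^n\sim\psi^n$};
\node (k) at (3.4,1.2) {$K$};
\draw[->] (x)--(e);
\draw[->] (e)--node[above]{$J$}(d);
\draw[->] (d)--(y);
\draw[->,dashed] (k)--(e.north);
\draw[->,dashed] (k)--(d.north);
\end{tikzpicture}
\caption{The message $J$ has rate $R$ and the shared variable $K$ has rate $R_c$.}
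\label{fig:system}
\end{figure}

The case $\psi=\mu$ arose in distribution preserving quantization
\cite{LiKlKl10} and is now known as perfect realism in
rate-distortion-perception theory \cite{BlMi19}. Saldi, Linder, and Y\"uksel
solved the problem first for unlimited common randomness \cite{SLYa} and then
for every $R_c$ \cite[Theorem~1]{SLY}. Their proof of the latter result adapts
Cuff's channel synthesis argument \cite{Cuf13}, corrects the output by optimal
transport, and reaches real alphabets by quantization.

The simplest earlier proof known to us is due to Wagner \cite{Wag22}. It is
written for $\psi=\mu$; the statement for general $\psi$ is recorded in
\cite{XLCZ24}. Wagner applies the soft covering lemma directly on general
alphabets and corrects the output by a maximal coupling. Random codebooks
followed by maximal couplings are also used in recent work on successive
refinement \cite{YLYZ26} and spherical sources \cite{ZHC26}. The survey
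\cite{HaGu26} describes the central place of soft covering in the subject.

In this paper we construct a code with the right distributions directly. We
regard $\mu^n$ and $\psi^n$ as supplies of mass. Each message receives one piece
of each supply, chosen so that independent samples from the two pieces have low
expected distortion. The only thing to prove is that such pieces can be found
as long as a fraction $\eps$ of each supply remains, whatever was removed
before. The last fraction $\eps$ is then handed out without regard to
distortion.

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:conn} compares
the argument with earlier ones. Section~\ref{sec:proof} contains the proof,
except for one elementary inequality that is proved in the Appendix.

\subsection{Notation and Assumptions}

The assumptions are those of \cite{SLY}. Either $\sX=\sY$ is finite and the
distortion measure $\rho$ is a positive power of a metric, or $\sX=\sY=\R$,
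$\rho(x,y)=(x-y)^2$, and $\mu,\psi$ have finite second moments. For
achievability we use only that
\begin{equation}
0\le\rho(x,y)\le w(x)+w(y)
\label{eq:dom}
\end{equation}
for some $w\ge0$ with $C:=\int w\,d\mu+\int w\,d\psi<\infty$. One can take
$w\equiv\max\rho$ in the first case and $w(x)=2x^2$ in the second.

We write $\rho_n(x^n,y^n)=\frac1n\sum_i\rho(x_i,y_i)$ and $[M]=\{1,\dots,M\}$.
The total mass of a measure $\alpha$ is $|\alpha|$, and inequalities between
measures hold setwise. The notation $X-U-Y$ says that $X$ and $Y$ are
conditionally independent given $U$. Relative entropy is denoted by $\KL$, and
logarithms are to base~$2$.

\section{Problem Statement and Main Result}
\label{sec:main}

Rates are nonnegative throughout. Put $M=\lceil2^{nR}\rceil$ and
$N=\lceil2^{nR_c}\rceil$. Let $K$ be uniform on $[N]$ and independent of
$X^n\sim\mu^n$. An $(n,R,R_c)$ \emph{code} consists of two stochastic kernels:
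an encoder, which draws $J\in[M]$ given $(X^n,K)$, and a decoder, which draws
$Y^n\in\sY^n$ given $(J,K)$.

\begin{definition}
The set $\cR(D)$ of \emph{achievable} pairs consists of those $(R,R_c)$ such
that, for every $\delta>0$ and all large $n$, some $(n,R,R_c)$ code satisfies
$Y^n\sim\psi^n$ and $\E[\rho_n(X^n,Y^n)]\le D+\delta$.
\end{definition}

Call a triple $(X,U,Y)$ \emph{admissible} if $X\sim\mu$, $Y\sim\psi$, and
$X-U-Y$. Let $\cM(D)$ be the set of distributions of admissible triples with
$\E[\rho(X,Y)]\le D$ and $U\in\sU$, where $|\sU|\le|\sX|+|\sY|+1$ in the finite
case and $\sU=\R$ in the real case.

\begin{theorem}[Saldi, Linder, and Y\"uksel \cite{SLY}]
\label{thm:main}
For every $D\ge0$, the closure $\cl\cR(D)$ equals
\[
\cL(D):=\left\{(R,R_c):
\begin{array}{l}
\text{for some }P_{X,U,Y}\in\cM(D),\\
R\ge I(X;U),\\
R+R_c\ge I(Y;U)
\end{array}\right\}.
\]
\end{theorem}

\subsection{Connections with Earlier Arguments}
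\label{sec:conn}

Following Cuff \cite{Cuf13}, we specify a code through the conditional
distributions $a_{jk}$ of the source and $b_{jk}$ of the output given
$(J,K)=(j,k)$. For uniform $(J,K)$, the requirements are
\begin{equation}
\frac1M\sum_{j}a_{jk}=\mu^n\ \ \text{for all }k,\qquad
\frac1{MN}\sum_{j,k}b_{jk}=\psi^n .
\label{eq:split}
\end{equation}

In \cite{SLY,Wag22}, these measures are the responses of two memoryless
channels to a random codeword. The soft covering lemma, which both papers
quote, is applied twice to obtain \eqref{eq:split} approximately. One then
selects a codebook that meets the distribution and distortion conditions
together, transfers the estimates from the idealized source to the true one,
modifies the decoder to make its output exact, and bounds the resulting change
in distortion.

Below, \eqref{eq:split} holds exactly because each piece is subtracted from
what is left, so none of these steps occurs. They are replaced by a statement
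about a \emph{single} pair of pieces (Lemma~\ref{lem:piece}), proved by
estimating one expectation.

Several ingredients are borrowed. Adding one codeword at a time, with a
threshold on the information density, is Feinstein's method in channel coding
\cite{Fei54}. Greedy subtraction from a target distribution appears in the
rejection sampler of Harsha \emph{et al.} \cite{HJMR10}, and covering by large
rectangles is familiar in communication complexity \cite{KuNi97}. A different
nonrandom construction, which approximates a channel output distribution using
multiplicative weights, is given in \cite{TaWa25}.

Lemma~\ref{lem:corr} is a reverse hypercontractive inequality. Such
inequalities are due to Borell \cite{Bor82} and Mossel \emph{et al.}
\cite{MORSS06,MOS13}, and Liu, van Handel, and Verd\'u \cite{LHV18} used them to
prove converses. We claim no novelty for the inequality, but we prove it in
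full. The treatment of the leftover mass follows Wagner's use of uniform
integrability \cite{Wag22}.

The information inequalities in the converse and the use of the support lemma
are taken from \cite{SLY}. That paper uses the closedness of $\cL(D)$ without
proof and removes the slack in the distortion by a separate continuity
argument. Lemma~\ref{lem:closed} handles both points.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Achievability}

Let $(R_0,R_c)\in\cL(D)$, with corresponding triple $(X_0,U_0,Y_0)$, and let
$\pi$ be the distribution of $(X_0,Y_0)$. It suffices to show that
$(R,R_c)\in\cR(D)$ for every $R>R_0$.

Fix an integer $q\ge2$ and put $\eps=1/q$. With probability $1-\eps$, let
$(X,U,Y)=(X_0,U_0,Y_0)$. Otherwise, let $U$ be a new symbol and draw $(X,Y)$
from $\mu\times\psi$. This triple is admissible, and
\begin{equation}
P_{X,Y}=(1-\eps)\pi+\eps\,(\mu\times\psi).
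\label{eq:mix}
\end{equation}
Both mutual informations have been multiplied by $1-\eps$, so
\begin{equation}
R>I(X;U),\qquad R+R_c>I(Y;U).
\label{eq:rates}
\end{equation}
Set $\bar\rho=\E[\rho(X,Y)]$ and $\Delta=\bar\rho+\eps$. By \eqref{eq:dom} and
\eqref{eq:mix}, $\Delta\le D+(C+1)\eps$.

Let $(X^n,U^n,Y^n)$ consist of $n$ independent copies of $(X,U,Y)$. The
independent component in \eqref{eq:mix} yields the following bound, whose
exponent does not depend on $n$. It is proved in the Appendix.

\begin{lemma}
\label{lem:corr}
For all measurable $r:\sX^n\to[0,1]$ and $s:\sY^n\to[0,1]$,
\[
\E[r(X^n)s(Y^n)]\ge\bigl(\E[r(X^n)]\,\E[s(Y^n)]\bigr)^q .
\]
\end{lemma}

The next lemma supplies one pair of pieces.

\begin{lemma}
\label{lem:piece}
The following holds for all large $n$. For any measures $\alpha\le\mu^n$ and
$\beta\le\psi^n$ of mass at least $\eps$, there are probability measures
$a\le M\alpha$ and $b\le MN\beta$ with $\int\rho_n\,d(a\times b)\le\Delta$.
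\end{lemma}

\begin{proof}
The mutual informations in \eqref{eq:rates} are finite, so we can choose the
conditional distributions of $X$ and $Y$ given $U=u$ to have jointly measurable
densities $f(x,u)$ and $g(y,u)$ with respect to $\mu$ and $\psi$. Let $f_n,g_n$
be their $n$-fold products, and put $c=\eps^{2q+1}/(2\Delta)$. The means of
$\log f(X,U)$ and $\log g(Y,U)$ are $I(X;U)$ and $I(Y;U)$. Hence, by
\eqref{eq:rates} and the law of large numbers, the event
\[
G=\{f_n(X^n,U^n)\le cM,\ \ g_n(Y^n,U^n)\le cMN\}
\]
has probability tending to one.

For each $u^n$ define the measures
\begin{align*}
d\alpha_{u^n}&=f_n(\cdot,u^n)\,1_{\{f_n(\cdot,u^n)\le cM\}}\,d\alpha,\\
d\beta_{u^n}&=g_n(\cdot,u^n)\,1_{\{g_n(\cdot,u^n)\le cMN\}}\,d\beta .
\end{align*}
Both have mass at most one, and
\begin{equation}
\alpha_{u^n}\le cM\alpha,\qquad \beta_{u^n}\le cMN\beta.
\label{eq:fit}
\end{equation}
Let $\Phi(u^n)=\int(\Delta-\rho_n)\,d(\alpha_{u^n}\times\beta_{u^n})$. Write
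$r=d\alpha/d\mu^n$, $s=d\beta/d\psi^n$, and $Z=r(X^n)s(Y^n)1_G$, all with values
in $[0,1]$. By the Markov property and then Lemma~\ref{lem:corr},
\begin{align*}
\E[\Phi(U^n)]&=\E\bigl[Z\,(\eps+\bar\rho-\rho_n(X^n,Y^n))\bigr]\\
&\ge\eps\bigl(\eps^{2q}-\Pr(G^c)\bigr)-\E|\rho_n(X^n,Y^n)-\bar\rho| .
\end{align*}
The last line does not depend on $\alpha$ or $\beta$. By the law of large
numbers in $L^1$, it tends to $\eps^{2q+1}=2c\Delta$.

For large $n$ we can therefore pick $u^n$ with $\Phi(u^n)>c\Delta$. Since
$\rho_n\ge0$, this forces $|\alpha_{u^n}|\,|\beta_{u^n}|>c$, so each of the two
masses exceeds $c$. Take $a=\alpha_{u^n}/|\alpha_{u^n}|$ and
$b=\beta_{u^n}/|\beta_{u^n}|$. Then \eqref{eq:fit} gives $a\le M\alpha$ and
$b\le MN\beta$, and $\Phi(u^n)>0$ gives the distortion bound.
\end{proof}

We now split $\mu^n$ and $\psi^n$. Start with $\alpha_1=\dots=\alpha_N=\mu^n$
and $\beta=\psi^n$, and visit the pairs $(j,k)\in[M]\times[N]$ in lexicographic
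order. At $(j,k)$ we choose probability measures $a_{jk}\le M\alpha_k$ and
$b_{jk}\le MN\beta$, and update
\[
\alpha_k\leftarrow\alpha_k-\frac{a_{jk}}{M},\qquad
\beta\leftarrow\beta-\frac{b_{jk}}{MN}.
\]
Just before this step the remaining masses satisfy
\[
|\alpha_k|=1-\frac jM+\frac1M,\qquad |\beta|\ge1-\frac jM+\frac1{MN}.
\]
If $j\le(1-\eps)M$, both are at least $\eps$, and we take $a_{jk},b_{jk}$ from
Lemma~\ref{lem:piece}. Otherwise we take $a_{jk}=\alpha_k/|\alpha_k|$ and
$b_{jk}=\beta/|\beta|$, which is allowed because $|\alpha_k|\ge1/M$ and
$|\beta|\ge1/(MN)$. At the end every remainder is a nonnegative measure of mass
zero, so \eqref{eq:split} holds.

Given $(x^n,k)$, let the encoder send $j$ with probability
$\frac1M\frac{da_{jk}}{d\mu^n}(x^n)$. By \eqref{eq:split}, these numbers sum to
one outside a $\mu^n$-null set, on which the encoder may send any message. Let
the decoder draw its output $\hat Y^n$ from $b_{jk}$. Then $(J,K)$ is uniform,
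and given $(J,K)=(j,k)$ the pair $(X^n,\hat Y^n)$ has distribution
$a_{jk}\times b_{jk}$. In particular, $\hat Y^n\sim\psi^n$ by \eqref{eq:split}.

It remains to bound the distortion. The event $F=\{J>(1-\eps)M\}$ has
probability at most $\eps+1/M$. Outside $F$, the expected distortion given
$(J,K)$ is at most $\Delta$. On $F$ we use \eqref{eq:dom}. With
$S_n=\frac1n\sum_i(w(X_i)+w(\hat Y_i))$, we obtain
\begin{align*}
\E[\rho_n(X^n,\hat Y^n)]&\le\Delta+\E[S_n1_F]\\
&\le\Delta+C(\eps+1/M)+\E|S_n-C| .
\end{align*}
Each of $X^n$ and $\hat Y^n$ is i.i.d., so $\E|S_n-C|\to0$. Also $M\to\infty$,
since $R>0$. The upper limit of the distortion is thus at most $D+(2C+1)/q$. As
$q$ is arbitrary, $(R,R_c)\in\cR(D)$.

\subsection{Closedness and Cardinality Bound}

\begin{lemma}
\label{lem:closed}
Suppose that for every $\delta>0$ there is an admissible triple, with $U$ taking
finitely many values, such that $I(X;U)\le R+\delta$, $I(Y;U)\le R+R_c+\delta$,
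and $\E[\rho(X,Y)]\le D+\delta$. Then $(R,R_c)\in\cL(D)$.
\end{lemma}

\begin{proof}
In the real case, enlarge the alphabet to $[-\infty,\infty]$ and set $\rho=0$
when an argument is infinite. In both cases the alphabet is now compact and
$\rho$ is lower semicontinuous. The set $\cP$ of distributions on the alphabet
is compact and metrizable in the weak topology, and so is the set of
distributions on $\cP^2$ \cite[Ch.~11]{Dud02}.

For an admissible triple, let $\lambda$ be the distribution of the random pair
$(a,b)=(P_{X|U},P_{Y|U})\in\cP^2$. Then
\begin{equation}
\int a\,d\lambda=\mu,\qquad\int b\,d\lambda=\psi,
\label{eq:bary}
\end{equation}
and $I(X;U)$, $I(Y;U)$, $\E[\rho(X,Y)]$ are the $\lambda$-integrals of
\begin{equation}
\KL(a\|\mu),\qquad\KL(b\|\psi),\qquad\int\rho\,d(a\times b).
\label{eq:three}
\end{equation}
Conversely, every $\lambda$ satisfying \eqref{eq:bary} arises in this way: draw
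$U=(a,b)$ from $\lambda$ and then $(X,Y)$ from $a\times b$.

Let $\lambda$ be a weak subsequential limit of the distributions obtained for
$\delta=1,\frac12,\frac13,\dots$. Testing against continuous functions shows
that it satisfies \eqref{eq:bary}. The functions in \eqref{eq:three} are
nonnegative and lower semicontinuous (for $\KL$, see
\cite[Lemma~1.4.3]{DuEl97}). Their $\lambda$-integrals are therefore at most
$R$, $R+R_c$, and $D$, respectively.

Only the alphabet of $U$ needs adjusting. In the real case, $X$ and $Y$ are
almost surely finite by \eqref{eq:bary}. The compact metric space $\cP^2$ is
Borel isomorphic to a Borel subset of $\R$ \cite[Sec.~13.1]{Dud02}, so $U$ can
be taken to be real.

In the finite case we use the support lemma \cite[App.~C]{ElKi11}: given $d$
continuous real functions on a compact connected subset of a Euclidean space,
every distribution on that set has the same $d$ integrals as some distribution
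supported on at most $d$ points. Apply it on $\cP^2$ to $|\sX|-1$ coordinates of
$a$, $|\sY|-1$ coordinates of $b$, the entropies $H(a)$ and $H(b)$, and
$\int\rho\,d(a\times b)$. This preserves the marginals, both mutual
informations, and the distortion, and gives $|\sU|\le|\sX|+|\sY|+1$.
\end{proof}

\subsection{Converse}

Consider any $(n,R',R_c')$ code with output $Y^n\sim\psi^n$. Let $T$ be uniform
on $[n]$ and independent of everything else, and put $U=(J,K,T)$. The triple
$(X_T,U,Y_T)$ is admissible, and $\E[\rho(X_T,Y_T)]=\E[\rho_n(X^n,Y^n)]$.
Because $K$ is independent of $X^n$, and each of $X^n$ and $Y^n$ is i.i.d.,
\begin{align*}
nI(X_T;U)&=\sum_iI(X_i;J,K)\le I(X^n;J,K)\\
&=I(X^n;J|K)\le nR'+1,\\
nI(Y_T;U)&=\sum_iI(Y_i;J,K)\le I(Y^n;J,K)\\
&\le H(J,K)\le n(R'+R_c')+2 .
\end{align*}
If $(R,R_c)\in\cl\cR(D)$, there are such codes with $(R',R_c')$ arbitrarily
close to $(R,R_c)$, with $n$ arbitrarily large, and with distortion at most
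$D+\delta$ for any given $\delta>0$. Lemma~\ref{lem:closed} now gives
$(R,R_c)\in\cL(D)$, and Theorem~\ref{thm:main} is proved.

\section{Conclusion}

The rate region of output constrained lossy source coding is attained by
splitting the source and output distributions greedily. The two rate conditions
say that pieces of mass $1/M$ and $1/(MN)$ are small enough to fit, at low
distortion, into any remainders of mass $\eps$. The resulting code has an
exactly uniform message, and the construction needs no property of the
distortion measure beyond \eqref{eq:dom}. Like the random coding argument, it
proves existence and does not provide an efficient algorithm.

\appendix[Proof of Lemma~\ref{lem:corr}]

Recall that $\eps=1/q$ and $q\ge2$. For $A,B\ge0$,
\begin{equation}
\Bigl(\frac{A+B}2\Bigr)^q\le(1-\eps)(AB)^{q/2}+\eps\,\frac{A^q+B^q}2 .
\label{eq:two}
\end{equation}
Indeed, by homogeneity we may take $A=1+t$ and $B=1-t$ with $|t|\le1$. By
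Bernoulli's inequality and the binomial theorem, the right side is then at least
\[
(1-\eps)\Bigl(1-\frac q2t^2\Bigr)+\eps\Bigl(1+\frac{q(q-1)}2t^2\Bigr)=1 .
\]

Since $rs\ge(rs)^q$, it is enough to prove
\begin{equation}
\bigl(\E[r(X^n)]\,\E[s(Y^n)]\bigr)^q\le\E\bigl[r(X^n)^qs(Y^n)^q\bigr].
\label{eq:rh}
\end{equation}
For $n=1$, let $(X',Y')$ and $(X'',Y'')$ be independent pairs with distribution
$\pi$, and set
\[
A=r(X')s(Y''),\qquad B=r(X'')s(Y').
\]
Each of $A$ and $B$ is distributed as $r(x)s(y)$ under $\mu\times\psi$, whereas
$AB$ is a product of two independent copies of $r(x)s(y)$ under $\pi$. Taking
expectations in \eqref{eq:two} and using Jensen's inequality on the left gives
\begin{multline*}
\bigl(\E[r(X)]\,\E[s(Y)]\bigr)^q\\
\le(1-\eps)\Bigl(\int(rs)^{q/2}d\pi\Bigr)^2+\eps\int(rs)^q\,d(\mu\times\psi).
\end{multline*}
The square is at most $\int(rs)^q\,d\pi$, so \eqref{eq:mix} yields
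\eqref{eq:rh} for $n=1$.

For $n>1$, let $\bar r$ and $\bar s$ be the averages of $r$ and $s$ over their
last coordinates with respect to $\mu$ and $\psi$. Conditioning on the first
$n-1$ pairs and applying the case $n=1$ shows that the right side of
\eqref{eq:rh} is at least $\E[\bar r(X^{n-1})^q\bar s(Y^{n-1})^q]$. As $\bar r$
and $\bar s$ have the same means as $r$ and $s$, induction completes the
proof.\hfill$\square$

\end{document}
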